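\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\norm#1{\left\|#1\right\|}
\def\qed{\hfill$\square$\medskip}
\def\eps{\epsilon}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calH{\mathcal{H}}
\def\calK{\mathcal{K}}
\def\calL{\mathcal{L}}
\def\calP{\mathcal{P}}
\def\calT{\mathcal{T}}

\begin{document}

\title{Translation invariance and a square root law for weak KAM
solutions of the $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maderna proved that the critical weak KAM solutions of the Newtonian
$N$-body problem are translation invariant in dimension at least two.
We prove this in every dimension and for general translation invariant
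potentials, and we describe what replaces it at positive energy. For
the Newtonian potential we then find the exact extent of the
phenomenon. At any energy, two geodesic rays define the same Busemann
function if their distance is $O(\sqrt t)$. The converse holds except
possibly in a doubly degenerate case, which we decide by a linear
criterion. In particular, at most $N!$ functions generate all the
critical solutions of the collinear problem. The threshold $\sqrt t$ is
attained by rays asymptotic to non-minimal central configurations.
\end{abstract}

\section{Introduction and results}

\subsection{Preliminaries}

We consider $N\geq 2$ masses $m_i>0$, of sum $M$, in a Euclidean space
$E$ of any dimension $k\geq 1$. The norm of $E$ is written
$\norm{\cdot}$. The configuration space $E^N$ carries the mass inner
product $x\cdot y=\sum m_i\langle x_i,y_i\rangle$, with norm $|x|$.
Gradients and Hessians refer to this product. The center of mass is
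$G(x)=M^{-1}\sum m_ix_i$, and translation by $r\in E$ is addition of
$\delta(r)=(r,\dots,r)$. Except in theorem \ref{thm1}, the potential is
\[U(x)=\sum_{i<j}\frac{m_im_j}{\norm{x_i-x_j}}.\]

The action of an absolutely continuous curve is
$A(\gamma)=\int(\frac12|\dot\gamma|^2+U(\gamma))\,dt$, and $A_h(\gamma)$
denotes $A(\gamma)$ plus $h$ times the duration of $\gamma$. Let
$\phi(x,y,T)$ be the infimum of $A$ over the curves from $x$ to $y$ of
duration $T$. It is symmetric in $x$ and $y$. For the Newtonian
potential it is lower semicontinuous and attained, by Tonelli's
theorem. For $h\geq0$ we put
$\phi_h(x,y)=\inf_{T>0}\{\phi(x,y,T)+hT\}$.

\subsection{Weak KAM solutions and translations}

A \textsl{weak KAM solution of level $h$} is a real valued function $u$
such that
\begin{equation}\label{fix}
u(x)=\inf_y\,\{\,u(y)+\phi(x,y,T)+hT\,\}
\qquad\text{for all $x$ and all $T>0$.}
\end{equation}
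These fixed points of the Lax-Oleinik semigroup are viscosity solutions
of the Hamilton-Jacobi equation $\frac12|\nabla u|^2-U=h$
(see \cite{Mad12,MV20}).

The main theorem of \cite{Mad13} states that the solutions of level $0$
are translation invariant when $\dim E\geq2$. Its proof uses Marchal's
theorem on the absence of collisions, and the case $\dim E=1$ is left
open there. The result is stated to hold also for homogeneous
potentials of degree in $(-2,0)$, and to fail for $h>0$. Our first
theorem treats all dimensions, potentials and levels together.

\begin{theorem}\label{thm1}
Let $D\subset E^N$ be a translation invariant set and
$U:D\to[0,+\infty]$ a translation invariant Borel function. Define
$\phi$ using curves in $D$, and assume that any two points of $D$ are
joined by such a curve of finite action. If $u:D\to\R$ is a weak KAM
solution of level $h$, then $h+\inf U\geq0$, and for each $x\in D$ the
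function $r\mapsto u(x+\delta(r))$ is concave and Lipschitz with
constant $\sqrt{2M(h+\inf U)}$. In particular, every solution of level
$-\inf U$ is translation invariant.
\end{theorem}

This covers the collinear Newtonian problem, with $D=E^N$. It also
covers the strong force potentials, with $D$ a component of the set of
configurations without collisions. In the Newtonian case the Lipschitz
constant is attained at every level, as the next result shows.

\begin{corollary}\label{split}
The weak KAM solutions of level $h\geq0$ are exactly the finite valued
infima of families of functions $v(x)+\langle G(x),p\rangle$, where
$p\in E$, $\norm p^2\leq 2Mh$, and $v$ is a translation invariant
solution of level $h-\norm p^2/2M$.
\end{corollary}

\subsection{Rays and the square root law}

A \textsl{ray of energy $h\geq0$} is a curve $\gamma:[0,+\infty)\to E^N$
such that $A_h(\gamma|_{[s,t]})=\phi_h(\gamma(s),\gamma(t))$ for all
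$s<t$. Its Busemann function is the nonincreasing limit
\[u_\gamma(x)=\lim_{t\to+\infty}
\left(\phi_h(x,\gamma(t))-A_h(\gamma|_{[0,t]})\right),\]
which is finite by the triangle inequality. Two rays of the same energy
are \textsl{equivalent} if their Busemann functions differ by a
constant. Every weak KAM solution is an infimum of Busemann functions
plus constants. So translation invariance comes down to the fact that
a translation does not change the class of a ray. It is then natural to
ask which displacements of a ray leave its class unchanged.

Given $a\in E^N$, the \textsl{clusters} are the classes of the relation
$a_i=a_j$. Let $U_a$ be the sum of the terms of $U$ with $a_i=a_j$, and
set
\[F_a(x)=U_a(x)+\tfrac19|x|^2,\qquad \Omega_a=\{U_a<+\infty\}.\]
At a critical point of $F_a$, each cluster is a centered and suitably
scaled central configuration. Every ray satisfies
\[\gamma(t)=ta+t^{2/3}b+o(t^{2/3}),\]
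where $|a|^2=2h$ and $b$ is a critical point of $F_a$. For $\dim E\geq2$
this follows from \cite{DM,BM,MS,WY}. Proposition \ref{shape} gives a
proof that allows collisions, and so applies on the line as well. We
call $(a,b)$ the \textsl{data} of the ray, and $b$ its
\textsl{limit shape}.

We say that $b$ is \textsl{nondegenerate} if, near $b$, the critical set
of $F_a$ is a manifold whose tangent space at $b$ is $\ker D^2F_a(b)$.
We say that $b$ is \textsl{exceptional} if it is degenerate and, in
addition, $-1/36$ is an eigenvalue of $D^2F_a(b)$. A local minimum of
$F_a$ is never exceptional. There is no exceptional shape when
$\dim E=1$, by convexity, nor when $N\leq3$, since the central
configurations of two or three bodies are nondegenerate.

If two rays have the same data, their difference $w=\gamma_2-\gamma_1$
is, for large $t$, a solution of the linear equation
\begin{equation}\label{lin}
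\ddot z=\calA(t)z,\qquad
\calA(t)=\int_0^1D^2U(\gamma_1(t)+\theta w(t))\,d\theta.
\end{equation}
Borrowing a term from oscillation theory, we call a solution of
(\ref{lin}) \textsl{principal} if, on some half line, it is a locally
uniform limit of solutions that vanish at times $T_n\to+\infty$.

\begin{theorem}\label{thm2}
Let $\gamma_1,\gamma_2$ be rays of the same energy $h\geq0$, in any
dimension, and let $w=\gamma_2-\gamma_1$.
\begin{enumerate}
\item[(a)] If $w=O(\sqrt t)$, the rays are equivalent.
\item[(b)] If the rays are equivalent, then $w=O(t^{1/2+\eps})$ for all
$\eps>0$. Moreover $w=O(\sqrt t)$, unless their common limit shape is
exceptional.
\item[(c)] In all cases, the rays are equivalent if and only if they
have the same data and $w$ is a principal solution of (\ref{lin}).
\end{enumerate}
\end{theorem}

We do not know whether the bound $O(\sqrt t)$ can actually fail for
equivalent rays with an exceptional limit shape.

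\begin{corollary}\label{coro}
\begin{enumerate}
\item[(a)] If $b$ is a local minimum of $F_a$, degenerate or not, all
the rays with data $(a,b)$ are equivalent.
\item[(b)] If $\dim E=1$, the class of a ray is determined by $a$ and by
the final order of the bodies. There are $n\leq N!$ functions $u_j$ such
that the weak KAM solutions of level $0$ are exactly the functions
$\min_{j\leq n}(u_j+c_j)$, with $c_j\in(-\infty,+\infty]$ not all
infinite.
\item[(c)] The only isometries of $E$ that leave every weak KAM solution
of level $0$ invariant are the translations.
\end{enumerate}
\end{corollary}

The closest earlier result is that of Maderna and Venturelli
\cite{MV26}, who proved that hyperbolic rays with the same $a$ are
equivalent. This is the case $U_a=0$ of part (a). Other Busemann
functions and rays have been studied when each cluster of $b$ is a
minimal central configuration, that is, when $b$ is a global minimum of
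$F_a$. Existence results are in \cite{PS,PT}. For $h=0$, Yang and Zhang
\cite{YZ} proved that the ray with such a limit shape is unique from
almost every initial point. Their argument glues two such rays at
infinity, and is close to that case of part (a). Wu \cite{Wu} obtained
convergent expansions and eventual minimality for all motions with
such data. Invariance under rotations is studied in \cite{Per}.

Theorem \ref{thm2} makes no assumption on the limit shape. The next
theorem shows that non-minimal shapes occur, that the data need not
determine the class, and that the threshold $\sqrt t$ is sharp. For
$x\in\Omega_a$ put
\[\lambda_a(x)=\max_{|z|=1}\sum_{i<j,\ a_i=a_j}
\frac{m_im_j\norm{z_i-z_j}^2}{\norm{x_i-x_j}^3}.\]

\begin{theorem}\label{thm3}
\begin{enumerate}
\item[(a)] Let $b$ be a critical point of $F_a$. If
$\lambda_a(b)\leq1/4$, there is a ray with data $(a,b)$. If
$\dim E\geq N-1$, this condition is also necessary.
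\item[(b)] Let $\dim E\geq2$ and take the three masses $1,55/4,1$. There
are an Euler configuration $b$, a vector $\xi\neq0$, and for each
$(p,q)\in\R^2$ a ray of energy $0$ of the form
\[\gamma_{p,q}(t)=t^{2/3}b+\sqrt t\,(p+q\log t)\,\xi+o(\sqrt t).\]
The rays $\gamma_{p,q}$ and $\gamma_{p',q'}$ are equivalent if and only
if $q=q'$.
\end{enumerate}
\end{theorem}

The existence of rays with non-minimal limit shape is recorded as an
open problem in \cite{BPT}. For three bodies in the plane, Moeckel,
Montgomery and S\'anchez Morgado \cite{MMS} excluded the spiraling Euler
configurations, which are those with $\lambda_0(b)>1/4$. By part (a),
all the others occur. The value $55/4$ is the classical threshold for
spiraling in the isosceles problem \cite{Dev}. We do not determine all
possible limit shapes when $\dim E<N-1$.

\section{Proofs}

The letters $C$ and $c$ denote positive constants that may change from
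line to line.

\subsection{Proof of theorem \ref{thm1}}

The mechanism is the one that makes entire viscosity solutions of the
eikonal equation concave (cf.\ \cite{CC}). Adding $(1-t/T)\delta(r)$ to
a curve defined on $[0,T]$ does not change its potential. Expanding the
kinetic term gives
\begin{equation}\label{shear}
\phi(x+\delta(r),y,T)=\phi(x,y,T)
-\frac MT\langle G(y)-G(x),r\rangle+\frac M{2T}\norm r^2.
\end{equation}
Let $f(r)=u(x+\delta(r))$. By (\ref{fix}) and (\ref{shear}),
$f(r)-M\norm r^2/2T$ is an infimum of affine functions of $r$. Letting
$T\to+\infty$, we see that $f$ is concave.

Take $y\in D$ with $U(y)<+\infty$. The constant curve at $y$ in
(\ref{fix}) gives $h+U(y)\geq0$. We can join $x$ to $x+\delta(r)$ by
going to $y$ along a fixed curve, translating uniformly by $r$ during a
time $T$, and returning along the translate of the first curve. After
optimizing in $T$ we obtain
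\[f(0)-f(r)\leq C+\sqrt{2M(h+U(y))}\,\norm r,\]
with $C$ independent of $r$. Concavity gives
$f(0)-f(r)\leq(f(0)-f(nr))/n$ for $n\geq1$, so the same inequality holds
with $C=0$. Since $x$ and $y$ are arbitrary, the theorem follows.
\qed

\subsection{Minimizers and Busemann functions}

From now on the potential is Newtonian.

\begin{lemma}\label{bound}
There is $C_0$, depending only on the masses, such that
\[\frac{|x-y|^2}{2T}\leq\phi(x,y,T)\leq\frac{|x-y|^2}{2T}+C_0T^{1/3}.\]
\end{lemma}

\textsl{Proof.}
The lower bound is the Cauchy-Schwarz inequality. Let $\sigma$ be the
uniform motion from $x$ to $y$ on $[0,T]$. Fix a unit vector $\nu\in E$
and put $f_i=\langle\sigma_i,\nu\rangle$. Let $\calT\subset[0,T]$ consist
of $0$, $T$ and the zeros of those affine functions $f_i-f_j$ that do not
vanish identically. It has at most $N^2$ points. Let $\varrho(t)$ be the
distance from $t$ to $\calT$.

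On each component of $[0,T]\setminus\calT$, choose a permutation $(n_i)$
of $1,\dots,N$ such that $n_i<n_j$ implies $f_i\leq f_j$, and set
$z_i=n_i\varrho^{2/3}\nu$. The curve $z$ is absolutely continuous and
vanishes on $\calT$, and $|\dot z|^2\leq C\varrho^{-2/3}$. All mutual
distances of $\sigma+z$ are at least $\varrho^{2/3}$. Since
$\int\dot\sigma\cdot\dot z=0$ and $\int\varrho^{-2/3}\leq CT^{1/3}$, the
curve $\sigma+z$ gives the upper bound.
\qed

We call $\Gamma$ an \textsl{$\eps$-minimizer} if
$A(\Gamma|_{[s,t]})\leq\phi(\Gamma(s),\Gamma(t),t-s)+\eps$ for all $s<t$,
and a \textsl{minimizer} if this holds with $\eps=0$. Rays are
minimizers.

\begin{lemma}\label{velocity}
There is $C_1$, depending only on the masses, with the following
property. For each $1$-minimizer $\Gamma:[0,+\infty)\to E^N$ there is
$a\in E^N$ such that, for $t\geq1$,
\[|\Gamma(t)-\Gamma(0)-ta|\leq C_1t^{2/3},\qquad
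\int_0^t\bigl(|\dot\Gamma-a|^2+U(\Gamma)\bigr)\leq C_1t^{1/3}.\]
\end{lemma}

\textsl{Proof.}
Let $v_t=(\Gamma(t)-\Gamma(0))/t$. By lemma \ref{bound},
\[\int_0^t\bigl(\tfrac12|\dot\Gamma-v_t|^2+U(\Gamma)\bigr)
\leq(C_0+1)t^{1/3}.\]
For $t\leq t'\leq2t$ this gives
$|v_t-v_{t'}|^2\leq t^{-1}\int_0^t|\dot\Gamma-v_{t'}|^2\leq Ct^{-2/3}$.
Summing over dyadic intervals, $v_t$ has a limit $a$ and
$|v_t-a|\leq Ct^{-1/3}$. Both estimates follow.
\qed

\begin{lemma}\label{stretch}
A minimizer $\gamma:[0,+\infty)\to E^N$ is a ray of energy $h$ if and
only if $\frac12|\dot\gamma|^2=U(\gamma)+h$ almost everywhere. In that
case $|a|^2=2h$, and for every $s\geq0$
\begin{equation}\label{fixedtime}
u_\gamma(x)=\lim_{t\to+\infty}
\left(\phi(x,\gamma(t),t-s)+h(t-s)-A_h(\gamma|_{[0,t]})\right),
\end{equation}
where the limit is nonincreasing.
\end{lemma}

\textsl{Proof.}
Multiplying the duration of $\gamma|_{[T,t]}$ by $\ell$, through a linear
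change of time, turns $A_h$ into $\calK/\ell+\ell\calP$, where
$\calK=\int_T^t\frac12|\dot\gamma|^2$ and $\calP=\int_T^t(U+h)$. For a
ray the value $\ell=1$ is optimal, so $\calK=\calP$ on every interval.
This is the energy relation, and with lemma \ref{velocity} it gives
$|a|^2=2h$.

Assume now the energy relation. Since $\calK=O(t)$, changing the duration
of $\gamma|_{[T,t]}$ by a fixed amount costs
$\calK(\ell-1)^2/\ell=O(1/t)$. Therefore any curve ending at $\gamma(T)$
can be continued to $\gamma(t)$ so that its total duration is $t-s$, with
an additional action $A_h(\gamma|_{[T,t]})+O(1/t)$.

If a curve from $\gamma(s)$ to $\gamma(T)$ had smaller $A_h$ than
$\gamma|_{[s,T]}$, this would contradict the minimality of
$\gamma|_{[s,t]}$ for large $t$. So $\gamma$ is a ray. Applied to curves
from $x$ to $\gamma(T)$, the same construction shows that the limit in
(\ref{fixedtime}) is at most $u_\gamma(x)$. The reverse inequality is
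clear, and monotonicity follows by concatenation.
\qed

By (\ref{fixedtime}), $u_\gamma$ is a weak KAM solution. Indeed, write
$\phi(x,\gamma(t),t)$ as
$\inf_y\{\phi(x,y,T)+\phi(y,\gamma(t),t-T)\}$ and exchange the infima in
$t$ and $y$. By (\ref{fixedtime}) and (\ref{shear}) we also have
\begin{equation}\label{affine}
u_\gamma(x+\delta(r))=u_\gamma(x)-M\langle G(a),r\rangle.
\end{equation}

We recall the standard representation of an arbitrary solution $u$
(cf.\ \cite{Con}). Since $u(x)-u(y)\leq\phi_h(x,y)$, lemma \ref{bound}
shows that $u$ is continuous and grows at most linearly, and hence that
the infimum in (\ref{fix}) is attained. Iterating with $T=1$, we find
from each point a \textsl{calibrated} curve, that is, one with
$u(\gamma(0))-u(\gamma(t))=A_h(\gamma|_{[0,t]})$ for all $t\geq0$. Such a
curve is a ray, and $u\leq u(\gamma(0))+u_\gamma$ with equality at
$\gamma(0)$. Thus
\begin{equation}\label{rep}
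u=\inf\,\{\,u(\gamma(0))+u_\gamma\mid\gamma\text{ calibrated for }u\,\}.
\end{equation}
Conversely, a finite valued infimum of solutions of (\ref{fix}) is again
a solution.

\medskip
\textsl{Proof of corollary \ref{split}.}
Let $v$ be translation invariant. Write $y=y_0+\delta(r)$ with
$G(y_0)=G(x)$, so that $\phi(x,y,T)=\phi(x,y_0,T)+M\norm r^2/2T$.
Minimizing first in $r$, we get
\begin{multline*}
\inf_y\{v(y)+\langle G(y),p\rangle+\phi(x,y,T)\}\\
=\langle G(x),p\rangle-\frac{T\norm p^2}{2M}
+\inf_y\{v(y)+\phi(x,y,T)\}.
\end{multline*}
So $v+\langle G,p\rangle$ is a solution of level $h$ if and only if $v$ is
a solution of level $h-\norm p^2/2M$. By theorem \ref{thm1} this level
cannot be negative. The corollary now follows from (\ref{affine}) and
(\ref{rep}).
\qed

\subsection{The limit shape of a ray}

Fix $a$, and write $F=F_a$ and $V=U-U_a$. The function $V$ is smooth near
$a$. To a curve $\Gamma$ we associate the rescaled curve $X$ given by
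\[\Gamma(t)=ta+t^{2/3}X(\tau),\qquad\tau=\log t.\]
Primes denote derivatives in $\tau$. An integration by parts shows that,
up to terms depending only on the endpoints and their times, $A(\Gamma)$
equals
\[J(X)=\int e^{\tau/3}
\left(\tfrac12|X'|^2+F(X)+R(\tau,X)\right)d\tau,\]
where $R(\tau,X)=e^{-\tau/3}\bigl(V(a+e^{-\tau/3}X)-V(a)\bigr)$. For $X$
in a fixed ball and $\tau$ beyond some $\tau_0\geq0$, the function $R$ is
smooth, and it is $O(e^{-2\tau/3})$ together with each of its
derivatives.

If $\Gamma$ and $a$ are as in lemma \ref{velocity}, then for $\tau\geq0$
\begin{equation}\label{apriori}
|X(\tau)|\leq C,\qquad\int_\tau^{\tau+1}\bigl(|X'|^2+F(X)\bigr)\leq C,
\end{equation}
where $C$ depends only on the masses and on $|\Gamma(0)|$. On an interval
beyond $\tau_0$ on which $\Gamma$ is a minimizer, we have
\begin{equation}\label{EL}
X''+\tfrac13X'=\nabla F(X)+\nabla R(\tau,X)
\end{equation}
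wherever $X\in\Omega_a$. On the whole of that interval, collisions
included, the function $\calE=\frac12|X'|^2-F(X)-R$ has an absolutely
continuous representative, and
\begin{equation}\label{diss}
\calE'=-\tfrac13|X'|^2-\partial_\tau R.
\end{equation}
This is the Du Bois-Reymond identity of $J$. It comes from the variations
$X(\tau+\eps\zeta(\tau))$ with $\zeta$ smooth and compactly supported.
After a change of variable, $\eps$ enters only through $R$ and through
smooth factors multiplying the integrable functions $|X'|^2$ and $F(X)$.
Differentiation under the integral is therefore legitimate.

\begin{proposition}\label{shape}
For every ray, $X$ converges to a critical point $b\in\Omega_a$ of $F$,
$X'\to0$, and $\int^\infty|X'|^2<+\infty$. Moreover:
\begin{enumerate}
\item[(i)] the operator $B_0=D^2F(b)+\frac1{36}=D^2U_a(b)+\frac14$ is
nonnegative;
\item[(ii)] if $b$ is nondegenerate, $X-b$ decays exponentially;
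\item[(iii)] if $b$ is a local minimum of $F$, then
$X-b=O(\sqrt\tau\,e^{-\tau/3})$.
\end{enumerate}
\end{proposition}

\textsl{Proof.}
By (\ref{apriori}) the averages of $\calE$ over unit intervals are
bounded. Hence (\ref{diss}) shows that $\calE$ converges and that
$\int^\infty|X'|^2<+\infty$. In particular the oscillation of $X$ on
$[\tau,\tau+1]$ tends to zero. Each such interval contains a time at
which $F(X)\leq C$, so $X$ eventually stays in a compact subset of
$\Omega_a$ and solves (\ref{EL}). Then $X'$, $X''$ and $X'''$ are bounded.
It follows that $X'$, $X''$ and $\nabla F(X)$ tend to zero, and that
$F(X)$ has a limit $F_\infty$.

To prove convergence we use the argument of Haraux and Jendoubi
\cite{HJ}, in the perturbed form used by Wang and Yu \cite{WY}. The limit
set of $X$ is a compact set of critical points of the analytic function
$F$. By the \L ojasiewicz inequality there is $\theta\in[\frac12,1)$ such
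that $|F-F_\infty|^\theta\leq C|\nabla F|$ near this set. Put
$\rho=|X'|+|\nabla F(X)|+e^{-2\tau/3}$ and
\[\calH=\tfrac12|X'|^2+F_\infty-F(X)-\kappa\nabla F(X)\cdot X'
+Ke^{-4\tau/3}.\]
For $\kappa>0$ small and $K$ large, (\ref{EL}) and Young's inequality give
$\calH'\leq-c\rho^2$ for large $\tau$. As $\calH\to0$, we have $\calH>0$,
and also $\calH^\theta\leq C\rho$. Hence
$-(\calH^{1-\theta})'\geq c\rho$. So $X$ converges to some $b$, and
$|X-b|\leq C\calH^{1-\theta}$. If $b$ is nondegenerate, the Morse-Bott
lemma allows $\theta=\frac12$. Then $\calH'\leq-c\calH$, which gives (ii).

For (i), let $\psi$ be smooth with compact support. The second variation
of $J$ in the direction $e^{-\tau/6}\psi(\tau-s)$ is nonnegative. Letting
$s\to+\infty$ we obtain $\int(|\psi'|^2+B_0\psi\cdot\psi)\geq0$. Slowly
varying functions $\psi$ then show that $B_0\geq0$.

For (iii) we argue as in \cite{YZ}. Let $I(\tau)=\int_\tau^\infty|X'|^2$.
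Since $F(X)\geq F(b)$ for large $\tau$, (\ref{diss}) gives
\[\tfrac13I=\calE+F(b)+O(e^{-2\tau/3})\leq-\tfrac12I'+Ce^{-2\tau/3}.\]
Thus $I=O(\tau e^{-2\tau/3})$, and
$|X(\tau)-b|\leq\sum_{n\geq0}I(\tau+n)^{1/2}$ yields the claim.
\qed

\subsection{Proof of theorem \ref{thm2}}

\subsubsection{Exchanging two rays}

Suppose that $\gamma_1$ and $\gamma_2$ have the same data. For large $S$,
call a Lipschitz curve $z:[S,T]\to E^N$ \textsl{admissible} if
$z(S)=w(S)$ and $z(T)=0$, and put
\[Q(z)=\int_S^T\bigl(\dot z\cdot(\dot z-\dot w)
+\calA z\cdot(z-w)\bigr)\,dt.\]

\begin{lemma}\label{swap}
Suppose there is $K$ such that, for all large $S$ and all $\eps>0$, some
admissible $z$ satisfies $Q(z)\leq\eps$ and $|z|+|w|\leq Kt^{13/24}$ on
$[S,T]$. Then the rays are equivalent.
\end{lemma}

\textsl{Proof.}
The curve $\gamma_1+z$ joins $\gamma_2(S)$ to $\gamma_1(T)$, and the curve
$\gamma_2-z$ joins $\gamma_1(S)$ to $\gamma_2(T)$. On $[S,T]$ let
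\[\Delta=A(\gamma_1+z)+A(\gamma_2-z)-A(\gamma_1)-A(\gamma_2).\]
The kinetic part of the integrand of $\Delta$ is
$\dot z\cdot(\dot z-\dot w)$. The potential part is
\[\int_0^1\!\!\int_0^1
D^2U\bigl(\gamma_1+\theta z+\theta'(w-z)\bigr)z\cdot(z-w)
\,d\theta\,d\theta'.\]
All the configurations involved have mutual distances at least
$ct^{2/3}$, so $D^3U=O(t^{-8/3})$ there. The potential part is thus
$\calA z\cdot(z-w)+O(t^{-25/24})$, and $\Delta\leq\eps+CS^{-1/24}$.

Use the two exchanged curves to bound $\phi_h(x,\gamma_1(T))$ and
$\phi_h(y,\gamma_2(T))$. Since the limits defining the Busemann functions
are nonincreasing, we get
\begin{align*}
u_{\gamma_1}(x)+u_{\gamma_2}(y)\leq{}
&\phi_h(x,\gamma_2(S))-A_h(\gamma_2|_{[0,S]})\\
&+\phi_h(y,\gamma_1(S))-A_h(\gamma_1|_{[0,S]})+\Delta.
\end{align*}
Letting $\eps\to0$ and $S\to+\infty$ gives
$u_{\gamma_1}(x)+u_{\gamma_2}(y)\leq u_{\gamma_2}(x)+u_{\gamma_1}(y)$ for
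all $x,y$. Hence $u_{\gamma_1}-u_{\gamma_2}$ is constant.
\qed

\textsl{Proof of part (a).}
If $w=O(\sqrt t)$ the rays have the same data. We use a logarithmic
cutoff, as in the Liouville theorem of \cite{BCN}. Take $z=\chi w$ with
$\chi(t)=\log(T/t)/\log(T/S)$. Since $\calA w=\ddot w$, the integrand of
$Q(z)$ equals
\[\dot\chi^2|w|^2+\frac d{dt}\bigl(\chi(\chi-1)\,w\cdot\dot w\bigr).\]
Therefore $Q(z)\leq C/\log(T/S)$, and lemma \ref{swap} applies.
\qed

\subsubsection{A linear estimate}

\begin{lemma}\label{cone}
Let $B_0\geq0$ be symmetric and let $\eps>0$. There are $\eta,C>0$ with
the following property. If $W''=B(\tau)W$ on $[s,s']$, with
$\norm{B-B_0}\leq\eta$ and $W(s')=0$, then for $s\leq\tau\leq s'$
\[|W(\tau)|\leq Ce^{\eps(\tau-s)}\bigl(|W(s)|+|W'(s)|\bigr).\]
\end{lemma}

\textsl{Proof.}
Let $\Lambda=B_0^{1/2}$ and let $\Pi$ be the orthogonal projection on its
range. We may assume that $\eps$ is less than every nonzero eigenvalue of
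$\Lambda$. Put
\[p=\Pi W'+\Lambda W,\qquad
q=\bigl(\Pi W'-\Lambda W,\ (1-\Pi)W',\ \eps(1-\Pi)W\bigr).\]
Then $|p|+|q|$ is comparable to $|W|+|W'|$, and the equation gives
\[p\cdot p'\geq\eps|p|^2-C\eta(|p|^2+|q|^2),\qquad
q\cdot q'\leq\tfrac\eps2|q|^2+C\eta(|p|^2+|q|^2).\]
For small $\eta$, the function $|p|^2-|q|^2$ increases wherever it is
positive. It is not positive at $s'$, so $|p|\leq|q|$ on $[s,s']$. Hence
$q\cdot q'\leq\eps|q|^2$ for small $\eta$, and the estimate follows.
\qed

\subsubsection{Equivalent rays}

We prove part (b). Suppose that the rays are equivalent, with data
$(a_1,b_1)$ and $(a_2,b_2)$. Each ray is calibrated for its own Busemann
function, so both are calibrated for $u=u_{\gamma_1}$.

\medskip
\textsl{Step 1: connecting curves.}
Fix $S\geq1$. For an integer $n>S$, let $\Gamma_n$ be equal to $\gamma_2$
on $[0,S]$, to $\gamma_1$ on $[n,+\infty)$, and to a minimizer on $[S,n]$.
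The defect
\[A_h(\Gamma_n|_{[t,t']})-u(\Gamma_n(t))+u(\Gamma_n(t'))\]
is a nonnegative additive function of the interval. It vanishes outside
$[S,n]$, and by (\ref{fixedtime}) its value $\eps_n$ on $[S,n]$ tends to
zero. So $\Gamma_n$ is an $\eps_n$-minimizer. For large $n$, lemma
\ref{velocity} applied to $\Gamma_n$ gives
$|\gamma_2(S)-\gamma_2(0)-Sa_1|\leq C_1S^{2/3}$. As $S$ is arbitrary,
$a_1=a_2=a$.

Let $X_1,X_2,Y_n$ be the rescalings of $\gamma_1,\gamma_2,\Gamma_n$, and
put $s=\log S$ and $\tau_n=\log n$. For large $n$ the curves $Y_n$ satisfy
(\ref{apriori}) with a constant independent of $S$ and $n$. We take $s$
so large that $X_1$ and $X_2$ lie in $\Omega_a$ and solve (\ref{EL}) on
$[s-1,+\infty)$, with $s-1\geq\tau_0$.

\medskip
\textsl{Step 2: the connecting curves move slowly.}
We claim that, locally uniformly,
\[Y_n\to X_2\ \text{ on }[s-1,+\infty),\qquad
Y_n(\tau_n+\cdot)\to b_1\ \text{ on }\R.\]
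Both sequences are bounded in $H^1_{loc}$. Let $Y$ be a locally uniform
limit of a subsequence of the first one. Let $\varphi$ be a small test
function supported in the open set where $Y\in\Omega_a$. The inequality
$J(Y_n+\varphi)-J(Y_n)\geq-\eps_n$ passes to the limit, because its
kinetic part is affine in $Y_n'$. Hence $Y$ solves (\ref{EL}) on that
open set. Since $Y=X_2$ on $[s-1,s]$ and $X_2$ stays in $\Omega_a$,
uniqueness for (\ref{EL}) gives $Y=X_2$ everywhere.

For the second sequence we multiply $J$ by $e^{-\tau_n/3}$ and argue in
the same way. A limit solves (\ref{EL}) with $R=0$ wherever it lies in
$\Omega_a$. It equals $b_1$ on $[0,+\infty)$, and so on all of $\R$. This
proves the claim.

On $[s,\tau_n]$ the curve $Y_n$ solves (\ref{EL}) wherever it lies in
$\Omega_a$. The convergence is therefore $C^1$ on $[s,s+1]$ and on
$[\tau_n-1,\tau_n]$. Let $\calE_n$ be the energy of $Y_n|_{[s,\tau_n]}$ and
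$\calE_{X_2}$ that of $X_2$. Then $\calE_n(s)\to\calE_{X_2}(s)$ and
$\calE_n(\tau_n)\to-F(b_1)$. Integrating (\ref{diss}), we obtain
\[0\leq\limsup_{n\to\infty}\frac13\int_s^{\tau_n}|Y_n'|^2
\leq\calE_{X_2}(s)+F(b_1)+Ce^{-2s/3}.\]
The right hand side tends to $F(b_1)-F(b_2)$ as $s\to+\infty$. Thus
$F(b_1)\geq F(b_2)$, and equality holds by symmetry. Consequently
$Z_n=Y_n-X_1$ satisfies
\begin{equation}\label{slow}
\lim_{s\to+\infty}\ \limsup_{n\to\infty}\int_s^{\tau_n}|Z_n'|^2=0.
\end{equation}
By (\ref{diss}) we also have $\calE_n\leq C$ on $[s,\tau_n]$ for large
$n$, with $C$ independent of $s$.

\medskip
\textsl{Step 3: they stay close to $X_1$.}
Let $B_0=D^2F(b_1)+\frac1{36}$. Fix $\eps\in(0,\frac1{24}]$ and take $\eta$
from lemma \ref{cone}. Put $W_n=e^{\tau/6}Z_n$. There is $d>0$ such that,
for large $s$ and then large $n$, the following holds wherever
$|Z_n|\leq d$ in $[s,\tau_n]$:
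\[W_n''=B_nW_n,\qquad
B_n=\tfrac1{36}+\int_0^1(D^2F+D^2R)(X_1+\theta Z_n)\,d\theta,\qquad
\norm{B_n-B_0}\leq\eta.\]
At these times the bound on $\calE_n$ also gives $|Z_n'|\leq C$.

Recall that $Z_n(\tau_n)=0$. Suppose that $|Z_n|$ reaches the value $d$ in
$[s,\tau_n]$, and let $\tau_*$ be the last time it does. By lemma
\ref{cone}, $|Z_n(\tau)|\leq Ce^{-(\tau-\tau_*)/8}$ on $[\tau_*,\tau_n]$.
So there is $L$, independent of $s$ and $n$, such that $|Z_n|\leq d/2$ at
time $\min(\tau_*+L,\tau_n)$. This forces
$\int_s^{\tau_n}|Z_n'|^2\geq d^2/4L$. By (\ref{slow}) it is impossible if
$s$ is large, and $n$ is large depending on $s$.

We fix such an $s$. Then $|Z_n|<d$ on $[s,\tau_n]$ for large $n$, and lemma
\ref{cone} gives
\begin{equation}\label{growth}
|W_n(\tau)|\leq Ce^{\eps\tau}\qquad\text{on }[s,\tau_n],
\end{equation}
with $C$ independent of $n$. Since $W_n$ converges to
$W=e^{\tau/6}(X_2-X_1)=t^{-1/2}w$, we conclude that $w=O(t^{1/2+\eps})$.
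In particular $b_1=b_2$, and we denote this shape by $b$.

\medskip
\textsl{Step 4: non-exceptional shapes.}
If $B_0$ is invertible, we choose $\eta$ so small that $B_n\geq0$. If $b$
is nondegenerate, there is $\kappa\in(0,\frac18]$ such that
$X_1-b=O(e^{-\kappa\tau})$. In that case we choose $\eps\leq\kappa/2$, and
(\ref{growth}) gives $\norm{B_n-B_0}\leq Ce^{-\kappa\tau}$. Since
$B_0\geq0$, in both cases there is $\kappa>0$ such that
\[|W_n|''\geq-Ce^{-\kappa\tau/2}\]
in the sense of distributions, with $C$ independent of $n$. Thus
$|W_n|+C'e^{-\kappa\tau/2}$ is convex on $[s,\tau_n]$ for a fixed $C'$. Its
values at the endpoints are bounded, because $W_n(s)=W(s)$ and
$W_n(\tau_n)=0$. Hence the $W_n$ are uniformly bounded, and
$w=O(\sqrt t)$.
\qed

\subsubsection{Principal solutions}

We prove part (c). For rays with the same data, the substitution
$z=\sqrt t\,W(\log t)$ transforms (\ref{lin}) into $W''=BW$, where
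\[B=\tfrac14+t^2\calA=\tfrac1{36}+
\int_0^1(D^2F+D^2R)\bigl(X_1+\theta(X_2-X_1)\bigr)\,d\theta
\ \longrightarrow\ B_0.\]

Suppose that $w$ is a limit of solutions $z_n$ with $z_n(T_n)=0$ and
$T_n\to+\infty$. By the equation, the convergence is locally $C^1$. Lemma
\ref{cone} gives $S_0$ and $K$ such that $|z_n|\leq Kt^{13/24}$ on
$[S_0,T_n]$, and the same bound then holds for $w$.

Given $S\geq S_0$, let $\chi$ decrease linearly from $1$ to $0$ on
$[S,S+1]$ and vanish afterwards. The curve $z=z_n+\chi(w-z_n)$ is
admissible on $[S,T_n]$. The contribution of $[S,S+1]$ to $Q(z)$ tends to
zero with $z-w$. That of $[S+1,T_n]$ is, after an integration by parts,
the value of $-z_n\cdot(\dot z_n-\dot w)$ at $S+1$, which also tends to
zero. By lemma \ref{swap} the rays are equivalent.

Conversely, let the rays be equivalent. They have the same data by part
(b), and we keep the notation of its proof. Fix
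$\kappa\in(0,\frac1{12})$ smaller than every nonzero eigenvalue of
$B_0^{1/2}$, and put
$\norm f_\kappa=\sup_{[s,\tau_n]}e^{\kappa\tau}|f|$. The problem
\[P''=B_0P+f,\qquad P(\tau_n)=0\]
has a solution, linear in $f$, with $\norm P_\kappa\leq C\norm f_\kappa$
and $C$ independent of $s$ and $n$. On $\ker B_0$ take
$P(\tau)=\int_\tau^{\tau_n}(\sigma-\tau)f(\sigma)\,d\sigma$. On the other
eigenspaces impose $P(s)=0$ and use the maximum principle, with a multiple
of $e^{-\kappa\tau}$ as barrier. If $\eta$ was chosen small enough in step
3, a Neumann series gives the same conclusion with $B$ in place of $B_0$.

Now $W_n''=BW_n+f_n$, where $f_n=(B_n-B)W_n$, and by (\ref{growth})
\[|f_n|\leq C|Y_n-X_2|\,|W_n|\leq Ce^{-\tau/12}.\]
Since $f_n\to0$ locally uniformly, $\norm{f_n}_\kappa\to0$. Let $P_n$ be
the solution just constructed for $B$ and $f_n$. Then $W_n-P_n$ solves the
homogeneous equation, vanishes at $\tau_n$, and converges locally
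uniformly to $W$. So $w$ is principal.
\qed

\subsection{Proof of corollary \ref{coro}}

(a) By proposition \ref{shape}(iii), two such rays differ by
$O(t^{1/3}\sqrt{\log t})$. Theorem \ref{thm2}(a) applies.

(b) On the line, a component of $\Omega_a$ is given by an order of the
bodies in each cluster, and $F_a$ is strictly convex on it. So each
component contains at most one critical point, which is a local minimum.
The first assertion follows from (a). At level $0$ we have $a=0$, and so
there are at most $N!$ classes of rays. Choose one Busemann function $u_j$
for each class and group the terms of (\ref{rep}) by classes.

(c) Translations preserve all solutions by theorem \ref{thm1}. Let $b$ be
a global minimum of $F_0$. For $a=0$ we have $R=0$, and the constant curve
$X=b$ minimizes $J$. By lemma \ref{stretch}, the motion
$\gamma(t)=(1+t)^{2/3}b$ is a ray of energy $0$ (cf.\ \cite{DM}).

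Let $g$ be an isometry of $E$ whose linear part $g_0$ is not the identity.
The set of global minima is invariant under $O(E)$, so we can choose $b$
with $g_0b\neq b$. The ray $g\gamma$ has limit shape $g_0b$ and Busemann
function $u_\gamma\circ g^{-1}$. By theorem \ref{thm2}(b), this function
differs from $u_\gamma$.
\qed

\subsection{Rays with non-minimal limit shape}

To prove theorem \ref{thm3} we combine a global quadratic lower bound for
$U$ with a Hardy inequality, as Wu \cite{Wu} does for minimal shapes. Our
lower bound comes instead from the convexity of $U$ in the squared mutual
distances, a device used for periodic orbits in \cite{BT}.

\begin{lemma}\label{exist}
Let $b$ be a critical point of $F=F_a$ with $\lambda_a(b)\leq\frac14$. Let
$Z_0=O(\tau e^{-\tau/6})$ be a solution of $Z''+\frac13Z'=D^2F(b)Z$. Then
there is a ray with
\[\gamma(t)=ta+t^{2/3}\bigl(b+Z_0(\log t)\bigr)+o(\sqrt t).\]
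\end{lemma}

\textsl{Proof.}
Choose $\kappa\in(\frac16,\frac13)$ such that $-\kappa$ is not the real
part of a characteristic exponent of the linear equation. Consider the
continuous functions on $[s,+\infty)$ with finite norm
$\sup e^{\kappa\tau}|Z|$. By variation of constants, the operator
$Z\mapsto Z''+\frac13Z'-D^2F(b)Z$ has a right inverse on this space that
controls $Z$ and $Z'$, with a bound independent of $s$. For
$X=b+Z_0+Z$, equation (\ref{EL}) says that the image of $Z$ under this
operator is
\[\nabla F(X)-D^2F(b)(X-b)+\nabla R(\tau,X).\]
On the unit ball this expression is $O(\tau^2e^{-\tau/3})$. Both its norm
and its Lipschitz constant tend to zero as $s\to+\infty$. The contraction
principle gives a solution with $Z,Z'=O(e^{-\kappa\tau})$.

The corresponding motion $\gamma$ has the required expansion. It satisfies
$\dot\gamma\to a$ and $U(\gamma)\to0$, so its energy is $|a|^2/2$. Pairs in
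different clusters contribute $O(1/t)$ to $t^2\lambda_0(\gamma(t))$. Hence
for $t$ beyond some $S>1$,
\[t^2\lambda_0(\gamma(t))\leq\lambda_a(b)+O(t^{-1/6}\log t)
\leq\frac14+\frac1{4\log^2t}.\]
In other words $\lambda_0(\gamma)\leq-\ddot f/f$, where
$f(t)=\sqrt{t\log t}$.

The convexity of $\varrho\mapsto\varrho^{-1/2}$, applied to each squared
distance, shows that for every $x$ without collisions and every $z\in E^N$
\[U(x+z)\geq U(x)+\nabla U(x)\cdot z-\tfrac12\lambda_0(x)|z|^2.\]
Let $z$ be an $H^1$ curve vanishing at the ends of a compact subinterval
of $[S,+\infty)$. Newton's equation cancels the terms linear in $z$, and
we get
\[A(\gamma+z)-A(\gamma)\geq
\frac12\int\Bigl(|\dot z|^2+\frac{\ddot f}f|z|^2\Bigr)
=\frac12\int f^2\Bigl|\frac d{dt}\frac zf\Bigr|^2\geq0.\]
By lemma \ref{stretch}, $\gamma(S+\cdot)$ is a ray. The shift of time
changes $\gamma$ by a bounded amount, so the expansion is unaffected.
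\qed

\textsl{Proof of theorem \ref{thm3}.}
(a) Sufficiency is lemma \ref{exist} with $Z_0=0$. For necessity, define
an operator on $\R^N$ by
\[(\calL\zeta)_i=\sum_{j\neq i,\ a_j=a_i}
\frac{m_j(\zeta_i-\zeta_j)}{\norm{b_i-b_j}^3}.\]
It is symmetric for the mass product, and its largest eigenvalue is
$\lambda_a(b)$. It has an eigenvector $\zeta$ for this eigenvalue that is
supported in a single cluster.

Suppose that the positions $b_i$ in this cluster lie in an affine
hyperplane, with unit normal $\nu$. Then $z=(\zeta_i\nu)$ satisfies
$D^2U_a(b)z=-\lambda_a(b)z$, and proposition \ref{shape}(i) gives
$\lambda_a(b)\leq\frac14$.

Otherwise, since $\dim E\geq N-1$, the cluster contains all the bodies and
they form a nondegenerate simplex. The equation $\nabla F(b)=0$ says that
$\calL$ multiplies each coordinate of $b$ by $\frac29$. These coordinates
span the orthogonal complement of the constants, on which $\calL$
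vanishes. Hence $\lambda_a(b)=\frac29$.

(b) Take $a=0$, and place the masses $1,\mu,1$ at the points $-d,0,d$ of a
line through the origin. The eigenvectors of $\calL$ are $(1,1,1)$,
$(1,0,-1)$ and $(1,-2/\mu,1)$, with eigenvalues
\[0,\qquad\frac{\mu+1/4}{d^3},\qquad\frac{\mu+2}{d^3}.\]
For $\mu=55/4$ and $d^3=63$ these are $0$, $\frac29$ and $\frac14$. So this
configuration $b$ is a critical point of $F_0$ with
$\lambda_0(b)=\frac14$.

The Hessian of $F_0$ is positive definite along the line, and it acts as
$\frac29-\calL$ in each normal direction. Its kernel is thus the tangent
space of the orbit of $b$ under $O(E)$, and $b$ is nondegenerate. For a
unit vector $\nu$ normal to the line, $\xi=(\nu,-2\nu/\mu,\nu)$ is an
eigenvector of $D^2F_0(b)$ with eigenvalue $-\frac1{36}$. Therefore lemma
\ref{exist} applies to $Z_0=(p+q\tau)e^{-\tau/6}\xi$ and gives the ray
$\gamma_{p,q}$. By theorem \ref{thm2}, two of these rays are equivalent
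exactly when their difference is $O(\sqrt t)$, that is, when $q=q'$.
\qed

\end{document}
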